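\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\operatorname{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\title{Prophets, Matroids, and Choosing the Best Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer assembles a network from links whose prices are quoted one at a time. She knows the distribution of each price and must answer each quote immediately. How many of her links can belong to the spanning tree that is cheapest in hindsight? When only one item is bought, this is the best-choice prophet inequality of Allaart and Islas and of Esfandiari, Hajiaghayi, Lucier and Mitzenmacher, and the optimal success probability is $1/e$. The latter authors asked what happens under a matroid constraint.

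We show that the constant $1/e$ holds for every matroid. For independent values presented in any fixed order, our algorithm selects an independent set that contains a $1/e$ fraction of the maximum-weight basis in expectation. This is optimal in every rank. The algorithm is greedy, uses one fixed threshold per element, and does not need to know the order. For random order we obtain the fraction $0.519$ on every matroid, against an upper bound of $0.5802$. No constant fraction is possible for the intersection of two matroids.

The main step uses an isoperimetric inequality to turn the rank that the algorithm leaves unused into optimal elements that it selects.
\end{abstract}

\section{Introduction}

The elements of a matroid arrive one by one, each with a value drawn independently from its own known distribution. We accept or reject each element on arrival, and the accepted elements must remain independent. Once all values are known, there is a basis of maximum weight. Our goal is to have accepted as many of its elements as possible.

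For a small example, think of a procurement service that advises a client which links to lease in order to connect her sites. Afterwards the client sees every quote, and she regrets each lease that is not in the minimum spanning tree. A guarantee on total cost does not address this, since a nearly optimal tree can be disjoint from the optimal one.

\paragraph{Rank One: The Best-Choice Problem}
In rank one, the goal is to stop at the maximum. Without distributions and in random order, this is the secretary problem, whose value is $1/e$ \cite{Dyn}. Gilbert and Mosteller \cite{GM} showed that a known common distribution raises the value to $0.58016\ldots$. For non-identical distributions in adversarial order, Allaart and Islas \cite{AI} and, independently, Esfandiari, Hajiaghayi, Lucier and Mitzenmacher \cite{EHLM} proved that the value is $1/e$. The latter paper also treats random order, where it obtains $0.517$ with one threshold and a small constant more with several. Nuti \cite{Nuti} then proved its conjecture that identical distributions are the worst case in random order.

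Esfandiari et al.\ close by asking about rank-based objectives when several values are selected under a downward-closed constraint, and they single out matroids. We use the fraction of the optimal basis that is selected. This is the \emph{intersection} measure studied for the matroid secretary problem by Soto, Turkieltaub and Verdugo \cite{STV}. In rank one it is the probability of choosing the best.

\paragraph{Our Contributions}
Our main result is that, in adversarial order, no matroid is harder than rank one. Give element $i$ the threshold $\tau_i$ at which
\[
\Pr\big[\,i\text{ is not spanned by the elements of value above }\tau_i\,\big]=1/e ,
\]
and accept every element that exceeds its threshold and keeps the selection independent. We prove that this rule selects a $1/e$ fraction of the optimal basis in expectation, for every matroid and every fixed order. The constant is tight even for algorithms that know the order. In rank one the rule is exactly that of \cite{EHLM}.

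For expected total value, matroids are known to be as easy as rank one. Kleinberg and Weinberg \cite{KW} proved this for known distributions. Abdi, Banihashem, Hajiaghayi, Huang, Mittal and Singla \cite{ABHHMS} recently proved it for the secretary and single-sample models. Our theorem is the corresponding statement for best choice with known distributions. One feature has no counterpart for total value, where greedy selection above fixed thresholds cannot give any constant ratio on general matroids \cite{FSZ}.

In random order we obtain the fraction $0.519$ for every matroid. This exceeds $1/e$, which is the limit without distributions. It also exceeds $0.5174$, which no single threshold can guarantee even in rank one \cite{GM,EHLM}. This bound is not known to be tight: the upper bound is the Gilbert--Mosteller constant. Finally, we show that no constant fraction can be guaranteed for bipartite matchings.

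\subsection{Results and Techniques}

We call the adversarial-order problem the \emph{best-basis prophet inequality problem} and the random-order problem the \emph{best-basis prophet secretary problem}.

The rank-one proof shows that exactly one value exceeds the threshold with probability at least $1/e$. In a matroid, the elements above their thresholds can form many circuits, and an element can be pushed out of the optimum by one that is below its own threshold. We instead split the reward into two parts, in the spirit of the revenue and utility arguments of \cite{SC,KW}. By Harris's inequality, each accepted element can pay a price of $1/e$ out of its chance of being optimal. We then show that what remains after these payments is at least $1/e$ for each unit of rank left unused. So every unit of rank contributes $1/e$, whether or not it is used.

In random order, the algorithm contracts the elements it has accepted. It takes an arrival when its conditional probability of being optimal in the contracted matroid is large enough. The analysis uses a potential that credits the remaining rank and charges each rejected element for its chance of being optimal. Random order limits how quickly these chances can fluctuate.

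\subsection{The Pivotal-Element Technique}

Let $\mathcal D$ be a family of sets that is closed under taking subsets. Call $j\in S$ \emph{pivotal} if $S\notin\mathcal D$ but $S-j\in\mathcal D$. If $S$ contains each element independently and $G=\Pr[S\in\mathcal D]$, then the expected number of pivotal elements is at least $G\ln(1/G)$. This is a form of a classical inequality from reliability theory \cite{BEM}, and we prove it as Lemma~\ref{lem:piv}.

For $\mathcal D=\{\emptyset\}$ it is the calculation behind the $1/e$ bound of \cite{EHLM}. We apply it once for each element $i$, to a family of sets that fail to span $i$. The exchange axiom shows that no element is counted twice, and a suitable ordering of the applications makes every pivotal element optimal. Successively contracting elements that are likely to be spanned is an idea from the contention resolution scheme of \cite{FSZ}. Here it is used only in the analysis.

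\subsection{Outline of Paper}

Section~\ref{sec:not} fixes notation, and Section~\ref{sec:adv} proves the main theorem and its tightness. Section~\ref{sec:match} treats matchings and Section~\ref{sec:rand} treats random order. Section~\ref{sec:open} lists open problems. The appendices contain more related work and two short deferred proofs.

\section{Notation}\label{sec:not}

Let $M$ be a matroid of rank $r$ on $[n]=\{1,\dots,n\}$, without loops. The values $x_1,\dots,x_n$ are independent. As in \cite{EHLM}, we assume that their distributions are atomless; in general, ties are broken by independent uniform tags. The maximum-weight basis is then almost surely unique, and it equals
\[
\OPT=\big\{\,i: i\notin\spn\{j: x_j>x_i\}\,\big\}.
\]
Minimization is the same problem with the values negated.

An algorithm sees the index and value of each arrival and builds an independent set $A$. It achieves \emph{fraction} $\alpha$ if $\E|A\cap\OPT|\ge\alpha r$. In the prophet inequality problem, the order is arbitrary and unknown, but it does not depend on the realized values. In the prophet secretary problem, it is uniformly random.

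For each element $i$, define
\[
b_i(v)=\Pr\big[\,i\notin\spn\{j: x_j>v\}\,\big].
\]
The index $j$ ranges over all elements, including $i$. The function $b_i$ is continuous and nondecreasing, with limits $0$ at $-\infty$ and $1$ at $+\infty$.

We use Harris's inequality \cite{Har}: if events $E$ and $F$ are both nonincreasing functions of a family of independent real random variables, then $\Pr[E\cap F]\ge\Pr[E]\Pr[F]$.

\section{Best-Basis Algorithms with Fixed Thresholds}\label{sec:adv}

\subsection{Best-Basis Prophet Inequalities}

Given thresholds $\tau_1,\dots,\tau_n$, the \emph{threshold-greedy algorithm} accepts $i$ if $x_i>\tau_i$ and $A+i$ is independent. We allow some slack in the thresholds so that they can later be estimated.

\begin{theorem}\label{thm:main}
Let $0<\theta\le 1/e$, and suppose that $\theta\le b_i(\tau_i)\le 1/e$ for every $i$. For every matroid and every fixed arrival order, the threshold-greedy algorithm satisfies
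\[
\E|A\cap\OPT|\ge\theta r .
\]
In particular, thresholds with $b_i(\tau_i)=1/e$ achieve fraction $1/e$.
\end{theorem}

Call $i$ \emph{active} if $x_i>\tau_i$, and let $W$ be the set of active elements. An active element is accepted exactly when the earlier active elements do not span it. Hence $|A|=\rk(W)$. Write
\[
U_i=b_i(x_i),\qquad \Delta=r-\E|A| .
\]
Thus $\Delta$ is the expected unused rank, and $U_i\ge\theta$ whenever $i$ is active. The first lemma accounts for the rank that is used.

\begin{lemma}\label{lem:used}
$\displaystyle \E\sum_{i\in A\cap\OPT}\frac1{U_i}\ \ge\ r-\Delta$.
\end{lemma}

\begin{proof}
Fix $i$ and condition on $x_i=v>\tau_i$. The event $i\in A$ says that the active elements arriving before $i$ do not span $i$. The event $i\in\OPT$ says that $\{j\ne i:x_j>v\}$ does not span $i$. Both events are nonincreasing in the other values, and the second has probability at least $b_i(v)$. By Harris's inequality,
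\[
\Pr[i\in A\cap\OPT\mid x_i=v]\ \ge\ b_i(v)\,\Pr[i\in A\mid x_i=v].
\]
Divide by $b_i(v)$, integrate over $v>\tau_i$, and sum over $i$.
\end{proof}

To account for the unused rank we need the inequality for pivotal elements. We use the convention $0\ln(1/0)=0$.

\begin{lemma}\label{lem:piv}
Let $\mathcal D$ be a family of subsets of a finite set, closed under taking subsets. Let $S$ contain each element independently, with arbitrary probabilities, and let $G=\Pr[S\in\mathcal D]$. Then
\[
\E\big|\{j\in S: S\notin\mathcal D,\ S-j\in\mathcal D\}\big|\ \ge\ G\ln(1/G).
\]
\end{lemma}

\begin{proof}
We use induction on the size of the ground set. The claim is trivial if $G\in\{0,1\}$, which covers the empty ground set. Otherwise fix an element $j$ and let $p=\Pr[j\in S]$. Define
\[
G_0=\Pr[S-j\in\mathcal D],\qquad G_1=\Pr[S+j\in\mathcal D].
\]
Then $G_0\ge G_1$ and $G=(1-p)G_0+pG_1$. The element $j$ is pivotal with probability
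\[
p(G_0-G_1)=G_0-G\ \ge\ G\ln(G_0/G).
\]
Now condition on whether $j\in S$ and apply the induction hypothesis in both cases. The other elements contribute at least
\[
(1-p)G_0\ln(1/G_0)+pG_1\ln(1/G_1)\ \ge\ G\ln(1/G_0).
\]
The two contributions add up to $G\ln(1/G)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:unused}
For every $c\in[1/e,1)$,
\[
\E\big|\{j\in A\cap\OPT: U_j>c\}\big|\ \ge\ \Delta\ln(1/c).
\]
\end{lemma}

\begin{proof}
Let $t_i$ be the largest $v$ with $b_i(v)=c$. Then $t_i\ge\tau_i$, and $U_i>c$ exactly when $x_i>t_i$. Rename the elements so that $t_1\ge t_2\ge\dots\ge t_n$. This numbering is unrelated to the arrival order. Let $E_i$ be the event
\[
i\notin\spn(W\cup[i-1]).
\]
Adding $1,\dots,n$ to $W$ in turn raises the rank from $\rk(W)$ to $r$. Therefore
\begin{equation}\label{eq:holes}
\sum_{i=1}^n\Pr[E_i]=\Delta .
\end{equation}

Let $S_i=\{j\ge i: x_j>t_i\}$. Since $t_i\ge t_j\ge\tau_j$ for $j\ge i$, we have
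\begin{equation}\label{eq:cover}
\{j:x_j>t_i\}\ \subseteq\ S_i\cup[i-1]\ \subseteq\ W\cup[i-1].
\end{equation}
Say that $j$ is a \emph{witness for $i$} if $j\in S_i$ and
\[
i\in\spn(W\cup[i-1]),\qquad i\notin\spn\big((W-j)\cup[i-1]\big).
\]

\medskip\noindent\textbf{Step 1: there are many witnesses.}
Fix $i$. We construct a random set $Q\subseteq\{i,\dots,n\}$ that is independent of $S_i$ and satisfies $W\setminus[i-1]=S_i\cup Q$. Consider each $j\ge i$.
\begin{itemize}
\item If $x_j\le t_i$, put $j$ in $Q$ exactly when it is active.
\item If $x_j>t_i$, put $j$ in $Q$ according to a fresh coin of bias $\Pr[x_j>\tau_j\mid x_j\le t_i]$. Use bias $0$ if the conditioning event is null.
\end{itemize}
The probability that $j\in Q$ is the same in both cases, and different elements are independent. So $Q$ has the required properties.

Condition on $Q$, and let
\[
\mathcal D=\big\{S\subseteq\{i,\dots,n\}: i\notin\spn(S\cup Q\cup[i-1])\big\},\qquad G=\Pr[S_i\in\mathcal D\mid Q].
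\]
The event $S_i\in\mathcal D$ is $E_i$, so $\E[G]=\Pr[E_i]$. By the first inclusion in \eqref{eq:cover} and the independence of $S_i$ and $Q$,
\[
G\ \le\ \Pr\big[i\notin\spn(S_i\cup[i-1])\big]\ \le\ b_i(t_i)=c .
\]
By Lemma~\ref{lem:piv}, the conditional expected number of pivotal elements of $S_i$ is at least $G\ln(1/G)\ge G\ln(1/c)$.

A pivotal element $j$ cannot lie in $Q$. Hence $(S_i-j)\cup Q\cup[i-1]=(W-j)\cup[i-1]$, and $j$ is a witness for $i$. Averaging over $Q$, the expected number of witnesses for $i$ is at least $\Pr[E_i]\ln(1/c)$.

\medskip\noindent\textbf{Step 2: witnesses are distinct, accepted and optimal.}
Let $j$ be a witness for $i$, and put $X=(W-j)\cup[i-1]$. Then $i\in\spn(X+j)\setminus\spn(X)$. It follows that $j\notin\spn(X)$ and, by the exchange axiom, that $j\in\spn(X+i)$. This has three consequences.
\begin{itemize}
\item The index $i$ is the least one for which $j\in\spn((W-j)\cup[i])$. So $j$ is a witness for only one index.
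\item The element $j$ is active and is not spanned by $W-j$. So $j\in A$.
\item Every element of value above $x_j$ has value above $t_i$, so it lies in $X$ by \eqref{eq:cover}. So $j\in\OPT$.
\end{itemize}
Also $x_j>t_i\ge t_j$, so $U_j>c$. Summing the bound of Step 1 over $i$ and using \eqref{eq:holes} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $u\in[\theta,1]$,
\[
1=\frac\theta u+\theta\int_\theta^u\frac{dc}{c^2}\ \ge\ \frac\theta u+\theta\int_{1/e}^1\one[u>c]\,\frac{dc}{c^2}.
\]
Apply this with $u=U_i$ for each $i\in A\cap\OPT$, sum, and take expectations. Lemmas~\ref{lem:used} and~\ref{lem:unused} give
\[
\E|A\cap\OPT|\ \ge\ \theta(r-\Delta)+\theta\Delta\int_{1/e}^1\frac{\ln(1/c)}{c^2}\,dc .
\]
The substitution $c=e^{-s}$ turns the integral into $\int_0^1se^s\,ds=1$. The right-hand side is therefore $\theta r$.
\end{proof}

\subsection{Tightness and Consequences}

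The rank-one upper bounds carry over to every rank.

\begin{theorem}\label{thm:hard}
For every $r\ge1$ and $\varepsilon>0$, there is an instance of rank $r$, with known order, on which no algorithm achieves fraction $1/e+\varepsilon$. There is also a random-order instance of rank $r$ on which no algorithm achieves fraction $0.5802$.
\end{theorem}

\begin{proof}
By \cite[Theorem 2 and its proof]{EHLM}, there is a sequence of independent variables, in known order, whose maximum cannot be selected with probability more than $1/e+\varepsilon/2$. By \cite{GM}, the optimal success probability for $m$ i.i.d.\ uniform variables tends to $0.58016\ldots$ as $m\to\infty$.

Take $r$ independent copies of the relevant instance, and allow one element from each. The optimal basis consists of the $r$ maxima. An algorithm for this partition matroid gives an algorithm for any one copy, by simulating the others. So the rank-one bound applies to each copy, and we sum over the copies.
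\end{proof}

The thresholds can be found efficiently, and samples suffice.

\begin{corollary}\label{cor:samples}
For $0<\varepsilon<1/e$, fraction $1/e-\varepsilon$ can be achieved in polynomial time, given an independence oracle and $O(\varepsilon^{-2}\log(n/\varepsilon))$ samples from each distribution.
\end{corollary}

\begin{proof}
Let $\beta_i$ be the largest $v$ with $i\in\spn\{j:x_j\ge v\}$. Its distribution function is $b_i$. Each sample of the value vector yields a sample of every $\beta_i$, by sorting and computing spans. Let $\tau_i$ be the empirical $(1/e-\varepsilon/4)$-quantile of $\beta_i$. By Hoeffding's inequality and a union bound, with probability at least $1-\varepsilon/2$ all the numbers $b_i(\tau_i)$ lie in $[1/e-\varepsilon/2,\,1/e]$. Now apply Theorem~\ref{thm:main}.
\end{proof}

We can also aim at the most valuable part of the basis.

\begin{corollary}\label{cor:top}
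Consider the best-basis prophet inequality problem.
\begin{enumerate}
\item[(a)] For each $k\le r$, some algorithm selects in expectation at least $k/e$ of the $k$ largest elements of $\OPT$.
\item[(b)] For each real $v$, some algorithm selects in expectation at least $\frac1e\E|\OPT_{>v}|$ elements of $\OPT_{>v}=\{i\in\OPT:x_i>v\}$.
\end{enumerate}
\end{corollary}

Part (a) is Theorem~\ref{thm:main} for the truncation of $M$ to rank $k$. Part (b) is proved in Appendix~\ref{app:proofs}. With $v=0$ it covers the maximum-weight independent set when values can be negative.

\section{Beyond Matroids}\label{sec:match}

Bipartite matchings are the common independent sets of two partition matroids, and they admit a constant prophet inequality for total value \cite{KW}. For our objective the situation is different, because a few late edges can shift almost the entire optimum.

\begin{theorem}\label{thm:match}
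For every $\varepsilon>0$, there is a bipartite graph with independent edge values, a known arrival order, and a unique maximum-weight matching $\OPT$ in every realization, such that every online algorithm that selects a matching $A$ has $\E|A\cap\OPT|\le\varepsilon\,\E|\OPT|$.
\end{theorem}

\begin{proof}
Let $m=k^2$. The left vertices are $u_1,\dots,u_m$ and $z_1,\dots,z_k$. The right vertices are $w_1,\dots,w_{m+k}$. Each edge $u_iw_j$ is present, with deterministic value $(m+1-i)(m+k+1-j)$, and these edges arrive first. Then the edges $z_jw_j$ arrive, for $j\le k$. Each is independently \emph{heavy} with probability $1/2$, with value exceeding the sum of all the deterministic values. Otherwise it has value $0$.

Let $h$ be the number of heavy edges. The optimum takes all of them. By the rearrangement inequality, it then matches $u_i$ to the $i$th remaining right vertex. This uses every remaining $w_j$ with $j\le k$, so the optimum is unique. For $i>k$ it matches $u_i$ to $w_{i+h}$.

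The algorithm chooses at most one edge at $u_i$, and it does so before learning anything about $h$. Since $h$ is binomial with parameters $k$ and $1/2$, each of its values has probability at most $1/\sqrt k$. Hence $\E|A\cap\OPT|\le 2k+m/\sqrt k$, while $|\OPT|\ge m$. The ratio tends to $0$ as $k\to\infty$.
\end{proof}

\section{Improved Best-Basis Prophet Secretary with Adaptive Thresholds}\label{sec:rand}

\begin{theorem}\label{thm:rand}
For every matroid and all independent value distributions, there is an algorithm for the best-basis prophet secretary problem that achieves fraction $0.519$.
\end{theorem}

\subsection{An Algorithm for Best-Basis Prophet Secretary}

At any moment, let $A$, $Y$ and $Z$ be the accepted, rejected and unseen elements. Let $N=M/A$ be the contracted matroid on $Y\cup Z$, and let $d=r-|A|$ be its rank. Let $B$ be the maximum-weight basis of $N$, which depends on the unseen values. An element that is not spanned by $A$ together with the larger elements is not spanned by the larger elements alone. Hence $B\subseteq\OPT$.

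All probabilities below are conditional on the history so far. Define
\begin{align*}
\pi_j&=\Pr[j\in B] &&\text{for }j\in Y,\\
p_i(v)&=\Pr\big[i\notin\spn_N\{j\ne i:x_j\ge v\}\big] &&\text{for }i\in Z,
\end{align*}
and put $P_i=p_i(x_i)$. Almost surely, $P_i=\Pr[i\in B\mid x_i]$. Since $|B|=d$,
\begin{equation}\label{eq:mass}
\sum_{i\in Z}\E[P_i]=d-\sum_{j\in Y}\pi_j .
\end{equation}
Set
\[
\gamma=0.519,\qquad c_0=e^{1-1/\gamma}=0.3958\ldots,\qquad \kappa=\frac{\gamma}{c_0}-1=0.3111\ldots.
\]
The algorithm \emph{accepts the arriving element $i$ if and only if $P_i>c_0$}. Such an element is not a loop of $N$, so $A$ stays independent.

The first lemma says that many elements of $B$ can be recognized as likely members from their own values.

\begin{lemma}\label{lem:recog}
For every $c\in(0,1)$,
\[
\sum_{i\in Z}\E\big[P_i\,\one[P_i>c]\big]\ \ge\ (1-c)\,d-\sum_{j\in Y}(\pi_j-c)^+ .
\]
\end{lemma}

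\begin{proof}
Let $S=\{i\in Z:P_i>c\}$, so that the left side is $\E|S\cap B|$. Loops of $N$ contribute nothing, and we delete them. For $j\in Y$ let $\sigma_j=x_j$. For $i\in Z$ let $\sigma_i=\sup\{v:p_i(v)\le c\}$, which is $-\infty$ if the set is empty. The function $p_i$ is nondecreasing and left-continuous, and it tends to $1$. Hence $i\in S$ exactly when $x_i>\sigma_i$, and $p_i(\sigma_i)\le c$ when $\sigma_i$ is finite.

Make a list containing a \emph{fixed copy} of every element $j$, with key $\sigma_j$, and an \emph{extra copy} of every $i\in S$, with key $x_i$. Sort it by decreasing key. Break ties by a fixed rule that puts elements of $Y$ first. Run the greedy algorithm of $N$ on this list, treating copies of one element as parallel. It picks $d$ copies.

Every element $j$ has a copy with key at least $x_j$. So if the extra copy of $i$ is picked, the elements of larger value do not span $i$, and $i\in S\cap B$. For the same reason, the fixed copy of $j\in Y$ is picked with probability at most $\pi_j$.

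Now consider the fixed copy of $i\in Z$. If $\sigma_i=-\infty$, it follows the extra copy and is never picked. Otherwise, almost surely every $j\ne i$ with $x_j\ge\sigma_i$ has an earlier copy. The fixed copy of $i$ is then picked with probability at most $p_i(\sigma_i)\le c$.

Finally, a fixed copy can be picked only if greedy would pick it from the list of fixed copies alone. That list is deterministic, so only $d$ specific fixed copies can ever be picked. The expected number picked is thus at most $cd+\sum_{j\in Y}(\pi_j-c)^+$. All the other picks belong to $S\cap B$.
\end{proof}

\subsection{The Potential Argument}

We use three functions on $[0,1]$:
\begin{align*}
C(p)&=0.208\,p+0.226\,p^2+0.085\,p^3,\\
g(p)&=-\kappa+\int_{c_0}^1\frac{\gamma}{c^2}\,\one[p>c]\,dc,\\
H(p)&=\kappa p-\int_{c_0}^1\frac\gamma{c^2}\,(p-c)^+\,dc .
\end{align*}
The function $C$ is increasing, with $C(0)=0$ and $C(1)=\gamma$. The function $g$ equals $-\kappa$ for $p\le c_0$ and $1-\gamma/p$ for $p>c_0$. The following elementary facts are checked in Appendix~\ref{app:proofs}.

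\begin{lemma}\label{lem:num}
Let $L(p)=0.311+0.17p$. For all $p,y\in[0,1]$:
\begin{enumerate}
\item[(a)] $C(p)\le\kappa p$ if $p\le c_0$;
\item[(b)] $C(y)-C(p)-C'(p)(y-p)\le L(p)(y-p)^2$;
\item[(c)] $H(1)=0$ and $H(p)\ge L(p)\,p(1-p)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Define the potential
\[
\Psi=\gamma d-\sum_{j\in Y}C(\pi_j).
\]
Initially $\Psi=\gamma r$. At the end, exactly $d$ of the $\pi_j$ equal $1$ and the rest equal $0$, so $\Psi=0$. Give the algorithm reward $P_i$ when it accepts $i$. Because $B\subseteq\OPT$, the expected total reward is at most $\E|A\cap\OPT|$. It therefore suffices to show that, in each step, the reward plus the change in $\Psi$ has nonnegative conditional expectation.

Suppose that $i\in Z$ arrives. For $j\in Y$, let $\pi_{j\mid i}=\Pr[j\in B\mid x_i]$, where $B$ is still the basis of the current matroid $N$.

If $i$ is rejected, then $N$ does not change, and $i$ joins $Y$ with probability parameter $P_i\le c_0$. Its new term in $\Psi$ is $-C(P_i)\ge P_i\,g(P_i)$, by Lemma~\ref{lem:num}(a).

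If $i$ is accepted, then the reward is $P_i$ and $d$ drops by one. Together these contribute $P_i-\gamma=P_i\,g(P_i)$. The maximum-weight basis of $N/i$ is contained in $B$, so the new value of each $\pi_j$ is at most $\pi_{j\mid i}$.

In both cases, the reward plus the change in $\Psi$ is at least
\begin{equation}\label{eq:step}
P_i\,g(P_i)-\sum_{j\in Y}\big(C(\pi_{j\mid i})-C(\pi_j)\big).
\end{equation}
The arriving element is uniform in $Z$. So it remains to show that the expectations of \eqref{eq:step} have a nonnegative sum over $i\in Z$.

For the first term, the definition of $g$, equation \eqref{eq:mass} and Lemma~\ref{lem:recog} give
\begin{align*}
\sum_{i\in Z}\E[P_i\,g(P_i)]
&\ge-\kappa\Big(d-\sum_{j\in Y}\pi_j\Big)+\int_{c_0}^1\frac\gamma{c^2}\Big((1-c)d-\sum_{j\in Y}(\pi_j-c)^+\Big)dc\\
&=\sum_{j\in Y}H(\pi_j)-d\,H(1)\ =\ \sum_{j\in Y}H(\pi_j).
\end{align*}

For the second term, fix $j\in Y$. The variables $\pi_{j\mid i}-\pi_j$, for $i\in Z$, are the projections of $\one[j\in B]-\pi_j$ onto the spaces of mean-zero functions of the individual $x_i$. These spaces are orthogonal because the values are independent. Hence
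\[
\sum_{i\in Z}\Var(\pi_{j\mid i})\le\pi_j(1-\pi_j).
\]
Since $\E[\pi_{j\mid i}]=\pi_j$, parts (b) and (c) of Lemma~\ref{lem:num} now give
\[
\sum_{i\in Z}\E\big[C(\pi_{j\mid i})-C(\pi_j)\big]\ \le\ L(\pi_j)\,\pi_j(1-\pi_j)\ \le\ H(\pi_j).
\]
Summing over $j\in Y$ completes the proof.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

The optimal constant of the best-choice prophet inequality extends from a single choice to every matroid, and fixed thresholds still attain it. No constant survives for two matroids.

The main question that we leave open is the random-order constant, which lies between $0.519$ and $0.58016\ldots$. We conjecture that the upper end is correct, so that rank one is again the worst case.

Two questions remain in adversarial order. The algorithms in Corollary~\ref{cor:top} depend on $k$ or on $v$. Can one algorithm meet all these guarantees at once? Also, Lemma~\ref{lem:unused} holds even if the order depends on the values, but our proof of Lemma~\ref{lem:used} needs the order to be independent of them. Is $1/e$ achievable against an adversary who chooses each arrival after seeing the earlier values?

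\begin{thebibliography}{99}

\bibitem{ABHHMS} H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal, and S. Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.

\bibitem{ABHM} H. Abdi, K. Banihashem, M. Hajiaghayi, and D. Mittal. On the strong matroid secretary conjecture and beyond. arXiv:2609.19118, 2026.

\bibitem{AI} P. C. Allaart and J. A. Islas. A sharp lower bound for choosing the maximum of an independent sequence. \emph{J. Appl. Probab.}, 53:1041--1051, 2016.

\bibitem{BIK} M. Babaioff, N. Immorlica, and R. Kleinberg. Matroids, secretary problems, and online mechanisms. In \emph{SODA}, 2007.

\bibitem{BEM} Z. W. Birnbaum, J. D. Esary, and A. W. Marshall. A stochastic characterization of wear-out for components and systems. \emph{Ann. Math. Statist.}, 37:816--825, 1966.

\bibitem{Bruss} F. T. Bruss. Sum the odds to one and stop. \emph{Ann. Probab.}, 28:1384--1391, 2000.

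\bibitem{CCFOT} J. Correa, A. Cristi, L. Feuilloley, T. Oosterwijk, and A. Tsigonias-Dimitriadis. The secretary problem with independent sampling. In \emph{SODA}, 2021.

\bibitem{Dyn} E. B. Dynkin. The optimum choice of the instant for stopping a Markov process. \emph{Soviet Math. Dokl.}, 4, 1963.

\bibitem{EHKS} S. Ehsani, M. Hajiaghayi, T. Kesselheim, and S. Singla. Prophet secretary for combinatorial auctions and matroids. In \emph{SODA}, 2018.

\bibitem{EHLM} H. Esfandiari, M. Hajiaghayi, B. Lucier, and M. Mitzenmacher. Prophets, secretaries, and maximizing the probability of choosing the best. In \emph{AISTATS}, 2020. arXiv:1910.03798.

\bibitem{FSZ} M. Feldman, O. Svensson, and R. Zenklusen. Online contention resolution schemes with applications to Bayesian selection problems. \emph{SIAM J. Comput.}, 50:255--300, 2021.

\bibitem{GM} J. P. Gilbert and F. Mosteller. Recognizing the maximum of a sequence. \emph{J. Amer. Statist. Assoc.}, 61:35--73, 1966.

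\bibitem{Har} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{KW} R. Kleinberg and S. M. Weinberg. Matroid prophet inequalities. In \emph{STOC}, 2012.

\bibitem{Li} D. Li. Exact tightness for single-sample max-prob prophet secretary and the two-sided game of Googol. arXiv:2611.40588, 2026.

\bibitem{Nuti} P. Nuti. The secretary problem with distributions. In \emph{IPCO}, 2022. arXiv:2012.02888.

\bibitem{NV} P. Nuti and J. Vondr\'ak. Secretary problems: The power of a single sample. In \emph{SODA}, 2023.

\bibitem{SC} E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Ann. Probab.}, 12:1213--1216, 1984.

\bibitem{STV} J. A. Soto, A. Turkieltaub, and V. Verdugo. Strong algorithms for the ordinal matroid secretary problem. In \emph{SODA}, 2018.

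\end{thebibliography}

\appendix

\section{Further Related Work}

The hard rank-one instances in adversarial order are last-success problems, which Bruss \cite{Bruss} solved. Correa et al.\ \cite{CCFOT} and Nuti and Vondr\'ak \cite{NV} studied best choice from samples, and Li \cite{Li} found the exact single-sample constant for comparison algorithms in random order. These works all concern a single choice.

Babaioff, Immorlica and Kleinberg \cite{BIK} introduced the matroid secretary problem. The ratio $1/e$ was obtained for linear matroids in \cite{ABHM} and for all matroids in \cite{ABHHMS}. These results use random order and no distributions, whereas Theorem~\ref{thm:main} uses distributions and no random order.

For total value with known distributions, Kleinberg and Weinberg \cite{KW} obtained $1/2$ in adversarial order, and Ehsani et al.\ \cite{EHKS} obtained $1-1/e$ in random order. Section~\ref{sec:rand} follows both papers in measuring progress by the optimum of the contracted matroid. Their guarantees, like those of online contention resolution \cite{FSZ}, do not say whether a selected element belongs to the realized optimum.

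\section{Appendix: Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Corollary~\ref{cor:top}(b)]
Choose $\tau_i^*$ with $b_i(\tau_i^*)=1/e$, and run threshold-greedy with $\tau_i=\max(\tau_i^*,v)$. Let $F=\{i:\tau_i^*>v\}$ and
\[
\Delta_F=\E[\rk(W\cup F)-\rk(W)].
\]
Every element of value above $v$ lies in $W\cup F$, so $\E|\OPT_{>v}|\le\E|A|+\Delta_F$. The proof of Lemma~\ref{lem:used} is unchanged and gives the lower bound $\E|A|$.

In the proof of Lemma~\ref{lem:unused}, use only the indices $i$ with $t_i>v$. They form an initial segment containing $F$, so their probabilities $\Pr[E_i]$ sum to at least $\Delta_F$. For each such $i$ we still have $t_i\ge\tau_j$ for all $j\ge i$. Hence \eqref{eq:cover} and both steps remain valid, and the lemma holds with $\Delta_F$ in place of $\Delta$.

The calculation in the proof of Theorem~\ref{thm:main} now gives $\E|A\cap\OPT|\ge(\E|A|+\Delta_F)/e$. Every element of $A$ has value above $v$, which completes the proof.
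\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
We use $0.39<c_0<0.396$ and $\kappa>0.311$.

(a) For $p\le c_0$,
\[
C(p)\le(0.208+0.226\cdot0.396+0.085\cdot0.396^2)\,p\le0.311\,p .
\]

(b) The left side equals $(y-p)^2\big(0.226+0.085(2p+y)\big)$, and $y\le1$.

(c) We have $H(p)=-\int_0^pg(s)\,ds$. Since $\kappa c_0=\gamma-c_0$ and $\gamma\ln(1/c_0)=1-\gamma$,
\[
H(1)=\kappa c_0-(1-c_0)+\gamma\ln(1/c_0)=0 .
\]
For $p\le c_0$ we have $H(p)=\kappa p$, while $L(p)(1-p)\le0.311$. For $p\ge c_0$, the inequality $\ln(1/p)\le(1-p)/\sqrt p$ gives
\[
H(p)=1-p+\gamma\ln p\ \ge\ (1-p)\big(1-\gamma/\sqrt p\big).
\]
The function $1-\gamma/\sqrt p-pL(p)$ is concave. It vanishes at $p=1$, and at $p=0.39$ it exceeds $0.168-0.148>0$. So it is nonnegative on $[c_0,1]$, which proves the claim.
\end{proof}

\end{document}
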